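\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\Sp}{\mathop{\rm Sp}\nolimits}
\newcommand*{\clos}[1]{\overline{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Spectral sets: no bound on the Cauchy transform is needed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crouzeix and Greenbaum proved that a bound $2c_2$ for the double layer calculus of an operator, modulo scalars, makes a region $K$-spectral with $K=c_2+\sqrt{c_2^2+c_1+\hat\gamma}$. Here $c_1$ depends on the geometry of the region and $\hat\gamma$ on the scalars. We show that $K=2c_2+1$ always works. This follows from a theorem on arbitrary compact sets whose constant is sharp for every value of the parameter. For the double layer calculus itself, the best constant lies between $2c_2+\eta_0$ and $2c_2+1$, with an absolute $\eta_0>0$. We also extend the recent bound $2+\delta$, which needs a positive kernel, to kernels of either sign, and we show that this bound is false for $1\le 2+\delta<\sqrt2$.
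\end{abstract}

\paragraph{Mathematical subject classifications:} 47A25; 47A30

\noindent{\bf Keywords:} spectral set, double layer potential, numerical range

\section{Introduction}
Let $A$ be a bounded operator on a complex Hilbert space $H$, whose inner product is linear in the first variable. For a compact set $X\subset\C$ containing $\Sp(A)$, put
\[
K(X,A)=\sup\{\|f(A)\|: f \text{ rational},\ |f|\le1\text{ on }X\}.
\]
The set $X$ is called $K$-spectral for $A$ when $K(X,A)\le K$. By Runge's theorem, the supremum is unchanged if we allow all functions holomorphic near $X$.

Throughout, $\Omega\supset\Sp(A)$ is a bounded open set, not necessarily connected. Its boundary is rectifiable, has finitely many components, and is parametrized by arc length, $\sigma=\sigma(s)$, with the orientation for which Cauchy's formula holds. We use the notation of \cite{cg}:
\begin{gather*}
\mu(\sigma,A)=\frac1{2\pi i}\big(\sigma'(\sigma I-A)^{-1}-\clos{\sigma'}(\bar\sigma I-A^*)^{-1}\big),\\
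S(f,A)=\int_{\partial\Omega}f(\sigma)\mu(\sigma,A)\,ds,\qquad
g(z)=\frac1{2\pi i}\int_{\partial\Omega}\clos{f(\sigma)}\,\frac{d\sigma}{\sigma-z}\quad(z\in\Omega).
\end{gather*}
Cauchy's formula gives
\begin{equation}\label{S}
S(f,A)=f(A)+g(A)^*,\qquad S(1,A)=2I.
\end{equation}
The main theorem of Crouzeix and Greenbaum \cite[Theorem 2]{cg}, which extends the argument of \cite{crpa}, has the following hypothesis.
\begin{itemize}
\item[(H)] For each rational $f$ with $|f|\le1$ in $\Omega$, there is a number $\gamma(f)$ such that $\|S(f,A)+\gamma(f)I\|\le2c_2$.
\end{itemize}
Under an additional assumption on rational approximation in $\Omega$, its conclusion is
\begin{equation}\label{old}
K(\clos\Omega,A)\le c_2+\sqrt{c_2^2+c_1+\hat\gamma},\qquad c_1=\sup_f\sup_\Omega|g|,\quad \hat\gamma=\sup_f|\gamma(f)|.
\end{equation}
Schwenninger and de Vries \cite{sdv} removed $\hat\gamma$. The constant $c_1$ equals $1$ for convex domains, but it can be arbitrarily large in general.

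The proofs of Crouzeix's conjecture by Jin \cite{jin} and by Lorist and Schwenninger \cite{ls} avoid $c_1$, at the price of requiring a positive kernel; see also \cite{bov}. Set
\[
\delta=-\int_{\partial\Omega}\lambda_{min}(\mu(\sigma,A))\,ds,
\]
where $\lambda_{min}$ is the bottom of the spectrum. Using \cite{ls}, Crouzeix and Greenbaum \cite{upd} obtained
\begin{equation}\label{upd}
K(\clos\Omega,A)\le\max\big(\rho,\,1+\sqrt{\rho/2}\big),\qquad\rho=2+\delta .
\end{equation}
This does not supersede \eqref{old}. Indeed, (H) always holds with $2c_2=2+\delta$, but $\delta$ can be arbitrarily large while $c_2$ stays bounded. Matrix-valued bounds for convex and some other special domains are given in \cite{oai,pt}.

We show that neither $c_1$ nor positivity is needed. As in \cite{ls}, the only property of $g(A)$ that we use is that it commutes with $A$. We exploit it through the following inequality.

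\begin{lemma}\label{lem}
If the bounded operators $T$ and $E$ commute, then
\[
\|T\|^2\le\|T+E^*\|\,\|T\|+\|T^2\|.
\]
\end{lemma}

\begin{theorem}\label{main}
Let $X\supset\Sp(A)$ be compact and let $\rho\ge0$. Assume that, for each rational $f$ with $|f|\le1$ on $X$, some operator $E(f)$ commuting with $A$ satisfies $\|f(A)+E(f)^*\|\le\rho$. Then
\[
K(X,A)\le\rho+1,
\]
and equality can occur for every $\rho$. In particular, {\rm(H)} alone implies
\begin{equation}\label{new}
K(\clos\Omega,A)\le2c_2+1 .
\end{equation}
\end{theorem}

Since $2c_2+1=c_2+\sqrt{c_2^2+2c_2+1}$, the term $c_1+\hat\gamma$ in \eqref{old} can always be replaced by $\min(c_1+\hat\gamma,\,2c_2+1)$. No approximation hypothesis is needed for \eqref{new}.

For a disk, $g$ is constant and (H) gives $K\le\max(1,2c_2)$; see \cite{cgl}, and \cite{hm} for general scalar corrections. One might hope that this holds for every $\Omega$, or at least that \eqref{old} holds with $c_1+\hat\gamma$ replaced by its convex value $1$. Both statements are false: the second term in \eqref{new} cannot be replaced by one that tends to $0$ as $c_2\to\infty$.

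\begin{theorem}\label{opt}
Let $K_*(c)$ be the supremum of $K(\clos\Omega,A)$ over all pairs $(\Omega,A)$ satisfying {\rm(H)} with $c_2=c$. There is an absolute constant $\eta_0>0$ such that, for all $c\ge0$,
\[
\max\big(c+\sqrt{c^2+1},\ 2c+\eta_0\big)\le K_*(c)\le2c+1 .
\]
\end{theorem}

A convenient way to check (H) is to majorize the kernel. In that case we obtain a finer bound, which joins \eqref{new} to \eqref{upd}. For $|t|\le\rho$, let $k(\rho,t)$ be the largest real zero of
\[
Q(\kappa)=(\kappa-1)^2(\kappa^2-\rho^2)-\rho^2(\kappa-t).
\]

\begin{theorem}\label{signed}
Let $\lambda$ be a real integrable function on $\partial\Omega$. Let $M$ be an integrable function with self-adjoint values such that
\[
-M(s)\le\mu(\sigma(s),A)-\lambda(s)I\le M(s)\quad\text{a.e.}
\]
Put $\rho=\|\int_{\partial\Omega}M\,ds\|$ and $t=2-\int_{\partial\Omega}\lambda\,ds$. Then $K(\clos\Omega,A)\le k(\rho,t)$.
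\end{theorem}

One may always take $M=|\mu-\lambda I|$; note that the norm is taken after integration. The positive case corresponds to $t=\rho$. There $k(\rho,\rho)=\rho$ for $\rho\ge2$, and $k(\rho,\rho)$ is strictly smaller than the bound \eqref{upd} for $0<\rho<2$. In contrast with the disk, the bound $2+\delta$ does not extend to the whole range $2+\delta\ge1$.

\begin{proposition}\label{ell}
For each $\rho\in[1,\sqrt2)$ there are an ellipse $\Omega$ and a $2\times2$ matrix $A$ with $2+\delta=\rho$ and $K(\clos\Omega,A)>\rho$.
\end{proposition}

We do not determine the exact value of $K_*(c)$, nor the point of $[\sqrt2,2]$ from which the bound $2+\delta$ holds. All our results concern scalar functions $f$.

Section 2 contains the proofs of Lemma \ref{lem} and Theorem \ref{main}, and section 3 that of Theorem \ref{signed}. In section 4 we estimate $k(\rho,t)$. The examples of sections 5 and 6 prove Theorem \ref{opt}, and the example of section 7 proves Proposition \ref{ell}. In section 8 we derive a resolvent criterion for $K$-spectral sets and a bound for GMRES.

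\section{Proof of Lemma \ref{lem} and Theorem \ref{main}}
\begin{proof}[a) Proof of the lemma]
Put $B=T+E^*$. Since $E^*$ commutes with $T^*$, we have $T^*T-TT^*=T^*B-BT^*$. Hence, for $x\in H$,
\[
\|Tx\|^2-\|T^*x\|^2=\langle Bx,Tx\rangle-\langle BT^*x,x\rangle\le\|B\|\,\|x\|\,(\|Tx\|+\|T^*x\|),
\]
and so $\|Tx\|\le\|B\|\,\|x\|+\|T^*x\|$. Take $x=T^*v$ and pass to the supremum over unit vectors $v$.
\end{proof}

\begin{proof}[b) Proof of the bound]
By homogeneity, it suffices to consider a rational $f$ with $\max_X|f|<1$ and $f(A)\ne0$. The spectral radius of $f(A)$ is less than $1$. Therefore $\kappa=\sup_{n\ge1}\|f(A)^n\|$ is finite and is attained at some $n$. Apply the lemma to $T=f(A)^n$ and $E=E(f^n)$. Since $\|T^2\|\le\kappa$, we get $\kappa^2\le\rho\kappa+\kappa$, and thus $\|f(A)\|\le\kappa\le\rho+1$.

Under (H), formula \eqref{S} shows that $E(f)=g(A)+\clos{\gamma(f)}I$ satisfies the assumption with $\rho=2c_2$. This gives \eqref{new}.
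\end{proof}

\begin{proof}[c) Proof of sharpness]
Let $X$ be the closed unit disk and $\kappa=\rho+1$. Let $Ue_n=e_{n+1}$ be the bilateral shift, and write $H=H^-\oplus H^+$, where the summands are spanned by the $e_n$ with $n\le0$ and $n\ge1$ respectively. Put
\[
D=\kappa I\oplus I,\qquad J=(-I)\oplus I,\qquad A=D^{-1}UD .
\]
Since $Ae_0=\kappa e_1$, we have $K(X,A)\ge\kappa$.

If $|f|\le1$ on $X$, then $f(U)$ is a contraction which leaves $H^+$ invariant. The operator $E(f)=-\kappa D^{-1}f(U)^*D$ commutes with $A$. Comparing the three nonzero blocks, we find
\[
f(A)+E(f)^*=D^{-1}f(U)D-\kappa Df(U)D^{-1}=-(\kappa-1)Jf(U)J .
\]
The norm of this operator is at most $\rho$.
\end{proof}

\section{Proof of Theorem \ref{signed}}
Step a) is the recurrence of Lorist and Schwenninger \cite{ls}, as used in \cite{upd}, written for an indefinite form. Step b) replaces their use of positivity.

Put $N=\mu(\cdot,A)-\lambda I$, so that $\int N\,ds=tI$ and $|t|\le\rho$. For continuous functions $u,v:\partial\Omega\to H$, define
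\[
(u,v)=\int_{\partial\Omega}\langle Mu,v\rangle\,ds,\qquad [u,v]=\int_{\partial\Omega}\langle Nu,v\rangle\,ds,\qquad |u|=(u,u)^{1/2}.
\]
We have $|[u,u]|\le|u|^2$. Hence $[u,v]=(Ju,v)$ for a self-adjoint contraction $J$ on the Hilbert space obtained from $(\cdot,\cdot)$ by quotient and completion. Vectors of $H$ are regarded as constant functions.

Let $f$ be rational with $|f|\le1$ in $\Omega$. Set $T=f(A)$ and $\kappa=\|T\|$. Since $Q(\rho)\le0$, and $Q(1)\le0$ if $\rho\le1$, we have $k(\rho,t)\ge\max(1,\rho)$. We may therefore assume that $\kappa>\max(1,\rho)$, and it suffices to prove $Q(\kappa)\le0$.

By \eqref{S},
\[
\int_{\partial\Omega}f^nN\,ds=T^n+E_n^*\qquad(n\ge1),
\]
where $E_n$ commutes with $T$. The integral formulas show that $T^n$ and $E_n$ are bounded uniformly in $n$. Given $\epsilon>0$, choose a unit vector $x$ with $\|T^*Tx-\kappa^2x\|\le\epsilon$, and put
\[
y=Tx/\kappa,\quad b=\bar fy,\quad d=x-b,\quad z_n=T^{*n}x,\quad m_n=\Re\langle E_n^*z_n,x\rangle .
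\]
The sequence $m_n$ is bounded, and $|x|^2,|b|^2\le\rho$. The terms $O(\epsilon)$ below are uniform in $n$ and $x$.

\medskip\noindent{\it a) The recurrence.}
We use $T^*y=\kappa x+O(\epsilon)$ and $T^*E_{n+1}^*=E_{n+1}^*T^*$ to get
\begin{align}
\Re[f^nz_n,x]&=\|z_n\|^2+m_n&&(n\ge1),\nonumber\\
\Re[f^nz_n,b]&=\kappa\|z_n\|^2+m_{n+1}/\kappa+O(\epsilon)&&(n\ge0).\label{rec}
\end{align}
Subtract these relations and use $|[f^nz_n,d]|\le\sqrt\rho\,\|z_n\|\,|d|$. For $n\ge1$, this yields
\[
m_n-\frac{m_{n+1}}\kappa\ge(\kappa-1)\|z_n\|^2-\sqrt\rho\,\|z_n\|\,|d|-O(\epsilon)\ge-\frac{\rho|d|^2}{4(\kappa-1)}-O(\epsilon).
\]
Multiplying by $\kappa^{-n}$ and summing, we obtain
\[
m_1/\kappa\ge-\nu|d|^2-O(\epsilon),\qquad \nu=\frac{\rho}{4(\kappa-1)^2}.
\]
With the case $n=0$ of \eqref{rec}, this gives
\begin{equation}\label{stepa}
\kappa\le\Re(Jx,b)+\nu|d|^2+O(\epsilon).
\end{equation}

\noindent{\it b) Conclusion.}
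Put $w=2\nu\rho$. We have $|d|^2\le2\rho-2\Re(x,b)$. Since $(Jx,x)=t$, we also have $|Jx-2\nu x|^2\le\rho-4\nu t+4\nu^2\rho$. Thus \eqref{stepa} implies
\[
\kappa\le w+\Re(Jx-2\nu x,b)+O(\epsilon)\le w+\sqrt{\rho^2-2wt+w^2}+O(\epsilon).
\]
Let $\epsilon\to0$. If $\kappa\ge w$, squaring gives
\[
\kappa^2-\rho^2\le2w(\kappa-t).
\]
The same inequality holds if $\kappa<w$, because then $2w(\kappa-t)\ge2\kappa(\kappa-\rho)\ge\kappa^2-\rho^2$. As $2w=\rho^2/(\kappa-1)^2$, this is $Q(\kappa)\le0$.\qed

\section{Some estimates of $k(\rho,t)$}
\begin{lemma}\label{est}
Let $|t|\le\rho$ and $k=k(\rho,t)$.
\begin{itemize}
\item[a)] We have $k\le\rho+1$.
\item[b)] If $\rho\ge2$, then $k\le\rho+\sqrt{(\rho-t)/2}$.
\item[c)] If $t\ge2$, then $k\le\rho+\frac12$.
\item[d)] If $0<t=\rho<2$, then $k<1+\sqrt{\rho/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
a) For $\kappa>\rho+1$, we have $(\kappa-1)^2>\rho^2$ and $\kappa^2-\rho^2>\kappa+\rho\ge\kappa-t$. Hence $Q(\kappa)>0$.

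b) Write $k=\rho+e$ with $e\ge0$. The equation $Q(k)=0$ implies $2e(\rho-1+e)^2\le\rho(\rho-t+e)$. For $\rho\ge2$, we have $2(\rho-1+e)^2\ge\rho+2\rho e$. Therefore $2e^2\le\rho-t$.

c) For $\kappa\ge\rho+\frac12$,
\[
Q(\kappa)\ge(\kappa-1)^2(\kappa-\tfrac14)-(\kappa-\tfrac12)^2(\kappa-2)=\tfrac34\kappa(\kappa-1)+\tfrac14>0.
\]

d) If $k=\rho$, this is clear. Otherwise $k>\rho$ and $(k-1)^2=\rho^2/(k+\rho)<\rho/2$.
\end{proof}

\noindent{\bf Remark.} {\it The leading term $\rho$ cannot be lowered for any $t$. Take for $\Omega$ the unit disk, $A=\left(\begin{smallmatrix}0&\rho\\0&0\end{smallmatrix}\right)$ and $\lambda=(2-t)/2\pi$. Then}
\[
\mu(e^{i\theta},A)-\lambda I=\frac1{2\pi}\begin{pmatrix}t&\rho e^{-i\theta}\\ \rho e^{i\theta}&t\end{pmatrix},\qquad\int_{\partial\Omega}|\mu-\lambda I|\,ds=\rho I,
\]
{\it while $K(\clos\Omega,A)\ge\|A\|=\rho$.}

\section{Example 1: a disk with a slit}
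We prove that $K_*(c)\ge c+\sqrt{c^2+1}$. For $c=0$, take $A=0$. For $c>0$, the construction below realizes, with the true Cauchy transform, the mechanism of the abstract example of Ransford and Schwenninger \cite{rasc}.

Choose $\kappa>1$ with $\kappa-1/\kappa<2c$, and choose $z_0>1$. Put
\[
A=z_0B,\quad B=\begin{pmatrix}0&\kappa\\1/\kappa&0\end{pmatrix},\quad
\Omega=\{|z|<1/\epsilon\}\setminus\{|\Re z|\le1,\ |\Im z|\le\epsilon\}.
\]
Since $B^2=I$, we have $h(A)=h_eI+h_oB$, where $h_e,h_o=\frac12(h(z_0)\pm h(-z_0))$.

Consider the scalar kernel $\mu(\sigma,z)=\frac1\pi\Im\frac{\sigma'}{\sigma-z}$ at $z=\pm z_0$, as $\epsilon\to0$. It is $O(\epsilon)$ on the horizontal sides of the rectangle. It is bounded on the vertical sides, whose total length is $4\epsilon$. On the large circle, $\mu(\sigma,z_0)-\mu(\sigma,-z_0)=O(\epsilon^2)$. Hence, uniformly for $|f|\le1$,
\[
f_o+\clos{g_o}=\frac12\int_{\partial\Omega}f(\sigma)\big(\mu(\sigma,z_0)-\mu(\sigma,-z_0)\big)\,ds=O(\epsilon).
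\]
It follows that
\[
S(f,A)-(f_e+\clos{g_e})I=f_o(B-B^*)+O(\epsilon).
\]
Since $\|B-B^*\|=\kappa-1/\kappa$, hypothesis (H) holds with $c_2=c$ for small $\epsilon$.

The function $f(z)=z-\sqrt{z^2-1}$ is odd, holomorphic and bounded by $1$ outside $[-1,1]$. Therefore $K(\clos\Omega,A)\ge\kappa f(z_0)$. It remains to let $z_0\to1$ and $\kappa\to c+\sqrt{c^2+1}$.

\section{Example 2: an annulus with small disks in its hole}
We now construct an absolute constant $\eta>0$ and, for every sufficiently large $\kappa$, a pair $(\Omega,A)$ such that
\begin{equation}\label{goal}
K(\clos\Omega,A)\ge\kappa-1/\kappa,\qquad \|S(f,A)\|\le\kappa-\eta/2\quad\text{whenever }|f|\le1\text{ in }\Omega .
\end{equation}
This gives $K_*(c)\ge2c+\eta/4$ for all $c$ larger than some $c_0$. For $c\le c_0$, section 5 gives $K_*(c)-2c\ge\sqrt{c_0^2+1}-c_0>0$. So \eqref{goal} completes the proof of Theorem \ref{opt}.

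We choose, in this order, a small absolute constant $r\le1/4$, a large number $\kappa$, and a large integer $n$. The letter $C$ denotes absolute constants, and $C_r$ denotes constants depending only on $r$. All estimates are uniform in $f$.

\medskip\noindent{\it a) The domain and the operator.} Put
\[
\eta=r^3,\qquad p=\frac\eta\kappa,\qquad L=\frac{\eta\kappa}{1-p},\qquad \varepsilon=\frac L{n^2},\qquad R=1+\kappa^{-2}.
\]
Let $\xi_1,\dots,\xi_{n^2}$ be the points $\frac r{4n}(l+il')$ with $1\le l,l'\le n$. At most $8m$ of them lie on the $m$th square around a given one, so
\begin{equation}\label{lat}
\sum_{i\ne j}|\xi_i-\xi_j|^{-1}\le\frac{32n^2}r,\qquad\sum_{i\ne j}|\xi_i-\xi_j|^{-2}\le\frac{128n^3}{r^2}.
\end{equation}
For large $n$, the disks $\Delta_j=\{|z-\xi_j|<\varepsilon\}$ lie in $\{|z|<r/2\}$, and $\varepsilon<\frac12|\xi_i-\xi_j|$ for $i\ne j$. We set
\[
\Omega=\{r<|z|<R\}\cup\Delta_1\cup\dots\cup\Delta_{n^2}.
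\]

Let $H$ be the orthogonal sum of $L^2$ of the unit circle, with orthonormal basis $\zeta^m$ ($m\in\mathbb Z$), and of $n^2$ planes with orthonormal bases $(u_j,v_j)$. Define
\[
A_0\zeta^m=\zeta^{m+1},\qquad A_0u_j=\xi_ju_j+\varepsilon v_j,\qquad A_0v_j=\xi_jv_j .
\]
Let $H^-$ be spanned by the $u_j$ and the $\zeta^m$ with $m\le0$. Let $H^+$ be its orthogonal complement, and let $P^\pm$ be the corresponding projections. Introduce the unit vectors
\[
x=\sqrt{1-p}\,\zeta^0+\frac{\sqrt p}n\sum_ju_j,\qquad y=\sqrt{1-p}\,\zeta^1+\frac{\sqrt p}n\sum_jv_j ,
\]
and the subspaces
\[
H_1=\C x,\qquad H_2=H^-\ominus H_1,\qquad H_3=H^+\ominus\C y,\qquad H_4=\C y .
\]
Let $D$ act on $H_i$ as the scalar $d_i$, where $(d_1,d_2,d_3,d_4)=(\kappa,\,r\kappa,\,1/r,\,1)$. Finally put $A=D^{-1}A_0D$. Its spectrum is the unit circle together with the points $\xi_j$, so it lies in $\Omega$.

Take $f=z/R$ on the annulus and $f=(z-\xi_j)/\varepsilon$ on $\Delta_j$. Then $\langle f(A)x,y\rangle=\kappa\big((1-p)/R+p\big)\ge\kappa/R$, which proves the first part of \eqref{goal}.

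\medskip\noindent{\it b) The Cauchy transform.}
Now let $f$ be any rational function with $|f|\le1$ in $\Omega$. Write
\[
f=\sum_{m\in\mathbb Z}a_mz^m\ \text{ on the annulus},\qquad f=\sum_{m\ge0}b_{j,m}\Big(\frac{z-\xi_j}\varepsilon\Big)^m\ \text{ on }\Delta_j .
\]
Then $\sum|a_m|^2\le1$, $|a_{-m}|\le r^m$ and $|b_{j,m}|\le1$. We integrate term by term on each circle. With $\phi_i(z)=\sum_{m\ge1}\clos{b_{i,m}}\,\varepsilon^m(z-\xi_i)^{-m}$, the result is
\begin{align*}
g(z)&=\clos{a_0}+\sum_{m\ge1}\clos{a_{-m}}\,R^{-2m}z^m+\sum_{m\ge1}\clos{a_m}\,r^{2m}z^{-m}-\sum_i\phi_i(z)&&(r<|z|<R),\\
g(z)&=\clos{b_{j,0}}+\sum_{m\ge1}\clos{a_{-m}}\,(R^{-2m}-r^{-2m})z^m-\sum_{i\ne j}\phi_i(z)&&(z\in\Delta_j).
\end{align*}
Thus $|g|\le2+4L$ on the unit circle. By \eqref{lat},
\[
|g(\xi_j)|\le2+\frac{64L}r,\qquad \varepsilon|g'(\xi_j)|\le\frac{4\varepsilon}r+\frac{512L^2}{r^2n}\le r ,
\]
where the last inequality holds for large $n$.

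Put $F=f(A_0)$ and $G=g(A_0)^*$. By von Neumann's inequality on each summand, $\|F\|\le1$. On $L^2$, the operator $G$ is multiplication by $\clos{g(\zeta)}$. The Fourier coefficients of this function of index $-m\le0$ are $a_{-m}R^{-2m}$. Its coefficient of index $1$ is $r^2a_1-Lb$, where $b=n^{-2}\sum_jb_{j,1}$. On the planes,
\[
Gu_j=\clos{g(\xi_j)}\,u_j,\qquad Gv_j=\clos{g(\xi_j)}\,v_j+\varepsilon\,\clos{g'(\xi_j)}\,u_j .
\]
For large $\kappa$, we deduce
\begin{equation}\label{G}
\|G\|\le Cr^2\kappa,\qquad \|P^-GP^+\|\le2r,\qquad \|P^-Gx\|,\ \|P^+G^*y\|\le2+\sqrt p\,\|G\| .
\end{equation}

\noindent{\it c) The blocks of $S$.}
By \eqref{S}, the block of $S=S(f,A)$ from $H_j$ to $H_i$ is
\[
S_{ij}=\frac{d_j}{d_i}F_{ij}+\frac{d_i}{d_j}G_{ij}.
\]
Put $\tau=1-|a_1|$. We first consider the entry from $x$ to $y$:
\[
S_{41}=\kappa\big((1-p)a_1+pb\big)+\frac{1-p}\kappa(r^2a_1-Lb).
\]
The terms containing $b$ cancel; this is the purpose of the small disks. Hence
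\begin{equation}\label{corner}
|S_{41}|\le\alpha:=(\kappa-\eta)(1-\tau)+1/\kappa .
\end{equation}

Next we estimate the rest of the first column. We have $|S_{11}|\le2+p\|G\|\le C$, and $\|S_{21}\|\le C_r+r\sqrt p\,\|G\|$ by \eqref{G}. Moreover,
\[
\|F_{31}\|^2\le\|P^+Fx-a_1y\|^2\le\sum_{m\ge2}|a_m|^2+4p\le2\tau+4p ,
\]
so that $\|S_{31}\|\le r\kappa\sqrt{2\tau+4p}+C$. Exactly the same bounds hold for $S_{44}$, $S_{43}$ and $S_{42}$; for these we use $P^+G^*y$ and $P^-F^*y-\clos{a_1}x$. Thus the column $(S_{11},S_{21},S_{31})$ and the row $(S_{42},S_{43},S_{44})$ have norm at most $w$, where
\begin{equation}\label{side}
w^2=Cr^2\kappa(\kappa\tau+\eta)+C_r .
\end{equation}

There remain the nine blocks with $i\le3$ and $j\ge2$. For all of them, $d_j/d_i\le r^2\kappa$ when $\kappa$ is large. If $i\le2$ and $j\ge3$, then $d_i/d_j\le\kappa$ and $\|G_{ij}\|\le2r$. In the other cases, $d_i/d_j\le1/r$ and $\|G_{ij}\|\le Cr^2\kappa$. Together, these blocks therefore form an operator of norm at most $\beta=Cr\kappa$.

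\medskip\noindent{\it d) Conclusion.}
Fix $r$ so small that $\beta\le\kappa/4$ and that $Cr^2\le1/8$ in \eqref{side}. Put $\rho=\kappa-\eta/2$. For large $\kappa$, we have $\rho-\beta\ge\kappa/2$ and, by \eqref{corner},
\[
\rho-\alpha=(\kappa-\eta)\tau+\eta/2-1/\kappa\ge(\kappa\tau+\eta)/3 .
\]
Hence $(\rho-\alpha)(\rho-\beta)\ge\kappa(\kappa\tau+\eta)/6\ge w^2$, as soon as $\kappa\eta\ge24C_r$. Regarding $S$ as an operator from $H_1\oplus H_1^\perp$ to $H_4\oplus H_4^\perp$, we get
\[
\|S\|\le\left\|\begin{pmatrix}\alpha&w\\w&\beta\end{pmatrix}\right\|\le\rho .
\]
This proves \eqref{goal}.\qed

\section{Example 3: an ellipse}
We prove Proposition \ref{ell}. Let $p$ range over a compact subinterval of $(0,\sqrt2)$ which contains $\rho$ in its interior. For small $\epsilon>0$, put $a=-(3-p^2)\epsilon$ and
\[
A=p\begin{pmatrix}0&1\\ \epsilon&0\end{pmatrix},\qquad\partial\Omega=\{\sigma=w+a/w:\ w=e^{i\theta}\}.
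\]
We have $(\sigma I-A)^{-1}=(\sigma I+A)/(\sigma^2-p^2\epsilon)$. With $q=(w-a/w)/(\sigma^2-p^2\epsilon)$, the eigenvalues of $2\pi\mu(\sigma,A)\,ds/d\theta$ are $2\Re(q\sigma)\pm p\,|q+\epsilon\bar q|$. The mean value of $q\sigma$ is $1$, so
\[
2+\delta=\frac p{2\pi}\int_0^{2\pi}|q+\epsilon\bar q|\,d\theta .
\]
The function $wq$ is holomorphic for $|w|\ge1$ and equals $1$ at infinity. Therefore $w(q+\epsilon\bar q)=1+h$, where $h$ has mean value zero and
\[
h=(p^2\epsilon-3a)\bar w^2+\epsilon w^2+O(\epsilon^2).
\]
From $|1+h|=1+\Re h+\frac12(\Im h)^2+O(|h|^3)$, we obtain
\begin{equation}\label{rho}
2+\delta=p\big(1+(4-p^2)^2\epsilon^2+O(\epsilon^3)\big).
\end{equation}

Now take $f(z)=z(1-az^2+a^2z^4)$. On $\partial\Omega$,
\[
\log|f|=\Re\big(a\bar w^2-\tfrac12a^2\bar w^4-aw^2-2a^2+\tfrac12a^2w^4\big)+O(\epsilon^3)=-2a^2+O(\epsilon^3).
\]
Also $f(A)=(1-ap^2\epsilon+O(\epsilon^4))A$ and $\|A\|=p$. Hence
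\[
K(\clos\Omega,A)\ge p\big(1+(3-p^2)(6-p^2)\epsilon^2+O(\epsilon^3)\big)=2+\delta+p(2-p^2)\epsilon^2+O(\epsilon^3).
\]
The error terms are uniform in $p$. For small $\epsilon$, continuity and \eqref{rho} allow us to choose $p$ with $2+\delta=\rho$, and then $K(\clos\Omega,A)>\rho$.\qed

\section{Some applications}
\subsection{Operator-valued lower bounds for the kernel}
The bound \eqref{upd} requires a scalar lower bound for $\mu(\sigma,A)$. Theorem \ref{signed} allows an operator-valued one.

\begin{corollary}\label{cor}
Let $\Lambda(s)\ge0$ be integrable, with $\mu(\sigma(s),A)\ge-\Lambda(s)$ a.e., and put $q=\|\int_{\partial\Omega}\Lambda\,ds\|$. Then
\[
K(\clos\Omega,A)\le2+2q+\min\big(\sqrt q,\tfrac12\big).
\]
\end{corollary}
\begin{proof}
Apply Theorem \ref{signed} with $\lambda=0$ and $M=\mu+2\Lambda$, so that $t=2$ and $\rho=2+2q$. Then use parts b) and c) of Lemma \ref{est}.
\end{proof}

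\noindent{\bf Remark.} {\it Let $\Lambda$ be the negative part of $\mu$. In the example of section 4 with $\rho>2$, we have $K(\clos\Omega,A)\ge\rho=2+2q$, so the term $2+2q$ is optimal. Now take the direct sum of $m$ translates of this example, and let their mutual distances tend to infinity. Then $\delta\to m(\rho-2)$, whereas $q\to(\rho-2)/2$ for every $m$.}

\subsection{A resolvent criterion and GMRES}
Let $n=\sigma'/i$ be the outward normal, and put
\[
\ell(s)=\max\Big(0,\ \sup_{z\in W(A)}\Re\big(\bar n(z-\sigma)\big)\Big).
\]
This is the distance by which the numerical range $W(A)$ crosses the tangent line at $\sigma$. For $v\ne0$, put $u=(\sigma I-A)^{-1}v$ and $z=\langle Au,u\rangle/\|u\|^2$. Then
\[
\pi\langle\mu(\sigma,A)v,v\rangle=\|u\|^2\Re\big(\bar n(\sigma-z)\big)\ge-\ell(s)\|u\|^2 .
\]
So Corollary \ref{cor} applies, whatever the shape of $\Omega$ and the number of its holes, with
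\[
q=\sup_{\|v\|=1}\frac1\pi\int_{\partial\Omega}\ell(s)\,\|(\sigma I-A)^{-1}v\|^2\,ds .
\]
If $\Omega$ is convex and contains $W(A)$, then $q=0$ and we recover the constant $2$ of \cite{jin,ls}.

For a matrix $A$, the GMRES residuals satisfy $\|r_j\|\le\|P(A)\|\,\|r_0\|$ for every polynomial $P$ of degree at most $j$ with $P(0)=1$. Consequently, for every admissible $\Omega$,
\[
\frac{\|r_j\|}{\|r_0\|}\le\Big(2+2q+\min\big(\sqrt q,\tfrac12\big)\Big)\min_{\deg P\le j,\ P(0)=1}\ \max_{z\in\clos\Omega}|P(z)| .
\]

\end{document}
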